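# A sharp time delay inequality and the Penrose inequality for anti-de Sitter event horizons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider an asymptotically flat or asymptotically anti-de Sitter spacetime with cosmological constant $-3a^2\le 0$ which obeys the dominant energy condition. Fix a spacelike slice, and let $4\pi R(u)^2$ be the area of the boundary of the part of the slice that has been seen from infinity by retarded time $u$. We show that
$$\frac{dR}{du}\le-\frac12\Big(1+a^2R^2-\frac{2E(u)}{R}\Big),$$
where $E(u)$ is the Bondi energy. So the Schwarzschild(–anti-de Sitter) spacetime has the largest possible Shapiro delay. No symmetry is assumed, and light fronts may have arbitrary caustics and creases. Letting $u\to\infty$ gives the sharp Penrose inequality for the event horizon, with no assumption on the final state. The proof is a reduction to the recently announced spacetime Penrose inequality for asymptotically flat initial data, which we use as a black box.

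## 1. Introduction

Let $(\mathcal M,\mathbf g)$ be a smooth spacetime of the form $\mathbb R\times\Sigma$, where $\Sigma$ is a connected orientable $3$-manifold and both $dt$ and $\partial_t$ are timelike. We identify $\Sigma$ with $\{t=0\}$. Let $G$ be the Einstein tensor and fix $a\ge0$. The *dominant energy condition* with cosmological constant $-3a^2$ says that $G-3a^2\mathbf g$ is nonnegative on pairs of future causal vectors.

An *end* is an open set with Bondi–Sachs coordinates $(u,r,x)$, where $u$ ranges over an open interval $I$, $r>r_0(u)$, and $x$ lies on the unit sphere $(S^2,\sigma)$. In these coordinates
$$\mathbf g=-e^{2\beta}\Big(\frac Vr\,du^2+2\,du\,dr\Big)+r^2h_{AB}(dx^A-U^Adu)(dx^B-U^Bdu),\qquad \det h=\det\sigma, \tag{1}$$
and $\partial_r$ is future directed. For some $\delta\in(0,1)$ we require
$$\begin{aligned}&h=\sigma+r^{-1}C+O(r^{-1-\delta}),&&U^A=-\tfrac12r^{-2}D_BC^{AB}+O(r^{-2-\delta}),\\ &V=a^2r^3+r-2\mathfrak m+O(r^{-\delta}),&&\beta=O(r^{-1-\delta}),\quad a\beta=O(r^{-3-\delta}).\end{aligned} \tag{2}$$
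Here $C$ and $\mathfrak m$ are smooth in $(u,x)$. The error bounds are locally uniform in $u$ and are preserved by $r\partial_r$ and by angular derivatives. The *energy* is
$$E(u)=\frac1{4\pi}\int_{S^2}\mathfrak m(u,x)\,d\sigma .$$
For $a=0$ this is the Bondi energy. For $a>0$ it is the anti-de Sitter energy, which is constant under reflecting boundary conditions.

Let $P_u$ be the chronological past of the far part of the cone $\{u=\mathrm{const}\}$. The *light front* at time $u$ is $N_u=\partial P_u\cap\{t>-1\}$. We call the end *regular* if for every $[u_1,u_2]\subset I$ there is a closed far region $\mathcal F=\{u_1\le u\le u_2,\ r\ge \bar r\}\subset\{t>0\}$, whose cones lie on the corresponding fronts, such that
$$(\overline{P_{u_2}}\setminus P_{u_1})\cap\{t\ge-1\}\ \text{ is contained in the union of }\mathcal F\text{ and a compact set}. \tag{3}$$
Condition (3) says that no singularity becomes visible in finite retarded time. Put
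$$A(u)=\mathcal H^2(N_u\cap\Sigma)=4\pi R(u)^2 .$$

The Riemannian Penrose inequality is due to Huisken–Ilmanen [HI] and Bray [Br]. Beyond time symmetry, Dong treated connected horizons when the second fundamental form is pure trace [Do1] or $2$-convex [Do2]. The general case was announced in September 2026.

**Theorem 1.1** ([O1, Section 1]). *Let $(M^3,g,k)$ be a smooth, connected, orientable, complete initial data set with compact nonempty boundary. Assume that the complement of a compact set is a single end, on which $g$ is Euclidean up to $O_2(r^{-q})$ and $k=O_1(r^{-1-q})$ for some $q>1/2$. Assume that the constraint densities are integrable, that the ADM limits exist, that $\mu\ge|J|$, and that $H+\operatorname{tr}_{\partial M}k\le0$ for the normal pointing into $M$. Then the ADM mass is at least $\sqrt{A_{\min}/16\pi}$, where $A_{\min}$ is the infimum of the areas of surfaces enclosing $\partial M$.*

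**Remark 1.1.** The preprint [O1] has not been refereed. We apply Theorem 1.1 once, in Section 4.4, and all three results below depend on it. We use no other unrefereed result.

Theorem 1.1 concerns trapped surfaces. Our main result concerns the propagation of light, and applies whether or not trapped surfaces are present.

**Theorem 1.2.** *Suppose that $(\mathcal M,\mathbf g)$ has a regular end and obeys the dominant energy condition, and that $\Sigma\not\subset P_u$ for $u\in I$. Then, in the sense of distributions on $I$,*
$$\frac{dA}{du}\le-4\pi\big(R+a^2R^3-2E\big). \tag{4}$$
*In particular, let $m\ge0$ and let $r_m\ge0$ solve $r_m+a^2r_m^3=2m$. For almost all $u_1<u_2$ such that $E\le m$ on $[u_1,u_2]$ and $R(u_2)>r_m$,*
$$u_2-u_1\le2\int_{R(u_2)}^{R(u_1)}\frac{dr}{1+a^2r^2-2m/r}. \tag{5}$$

The right side of (5) is the radar echo time between the two radii in the Schwarzschild(–anti-de Sitter) spacetime of mass $m$. In that spacetime, equality is approached by spherical slices tending to an ingoing light cone. So (4) and (5) are sharp.

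Suppose now that $I=(u_*,\infty)$, which is a form of weak cosmic censorship. The event horizon is $\partial\bigcup_uP_u$. We measure the area $4\pi R_{\mathcal H}^2$ of its section by the perimeter of $\Sigma\setminus\bigcup_uP_u$. By the coarea formula, perimeter and Hausdorff area agree for almost every level of $t$.

**Corollary 1.3.** *Under these assumptions, if $R_{\mathcal H}>0$, then*
$$\limsup_{u\to\infty}E(u)\ \ge\ \frac{R_{\mathcal H}}2\big(1+a^2R_{\mathcal H}^2\big).$$

Equality holds in Schwarzschild(–anti-de Sitter). Penrose [Pe] obtained this bound for $a=0$ by assuming that the spacetime settles down to Kerr. For $a>0$ the analogous assumption is not expected to hold in general, since radiation cannot escape and rapidly rotating black holes are unstable [GHIW]. Corollary 1.3 shows that the bound does not need it.

Both statements follow from an inequality on a single front. Let $\Omega\subset\Sigma$ be a closed region with smooth compact boundary $Y\neq\emptyset$, and let $0<T<1/2$. Suppose that
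$$\mathcal C=\partial I^-(\Omega)\cap\{-T\le t<0\}$$
is smooth and is swept out diffeomorphically by the past directed outward null normals of $Y$. We say that $\mathcal C$ *cuts* $N_u$ if

- $N_u\cap\Omega=\emptyset$ and $N_u\cap\{t=-T\}\subset I^-(\Omega)$;
- each generator of $\mathcal C$ meets $N_u$ exactly once, and is not tangent there to a generator of $N_u$.

Then $S=\mathcal C\cap N_u$ is a Lipschitz surface. Let $\underline\theta$ be the expansion of $\mathcal C$ along its future generator $\underline L$, normalized by $\underline L(u)=1$. It is defined almost everywhere on $S$.

**Theorem 1.4.** *Suppose that $(\mathcal M,\mathbf g)$ has a regular end and obeys the dominant energy condition. If $\mathcal C$ cuts $N_u$ and $|S|=4\pi R_S^2$, then*
$$E(u)\ \ge\ \frac{R_S}2\big(1+a^2R_S^2\big)+\frac1{8\pi}\int_S\underline\theta\,dA. \tag{6}$$

Round spheres in Schwarzschild(–anti-de Sitter) give equality.

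The closest earlier results are as follows. For $a=0$ and a smooth front, (6) contains the null Penrose inequality, on which see [Ma]. In Minkowski space it becomes the Gibbons–Penrose inequality, treated by Wan–Wang [WW]. Penrose inequalities for trapped boundaries of anti-de Sitter and hyperboloidal initial data are announced in [O2, O3], and a holographic argument for the former was given in [EH]. Dafermos [Da] bounded the event horizon area by the final Bondi mass in spherical symmetry. Ellithy [El] proved the Penrose inequality under a weakened final state hypothesis. The time delay theorems of Penrose–Sorkin–Woolgar [PSW] and Gao–Wald [GW] are qualitative.

The proof follows the idea of Penrose's null shells [Pe]. We send a thin shell of matter out along $N_u$, just strong enough to make $S$ past trapped and to cancel the cosmological constant. To do so, we push $N_u$ to a spacelike hypersurface and add a pure trace term to its second fundamental form. The effect of this term on the constraints is the expression that underlies [Do1].

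The main difficulty is the cut locus of $N_u$, where generators are born and the front is not smooth. Two facts resolve it. First, the front is convex there, so smoothing it only improves the energy inequality. Second, the cut locus is thin enough that a small bending of $S$ makes $S$ trapped near its singular points, at negligible cost in energy.

**Outline of the paper.** Section 2 computes the constraints of almost null hypersurfaces. Section 3 studies the retarded time function and its cut locus. Section 4 constructs the trapped initial data and proves Theorem 1.4. Section 5 proves Theorem 1.2 and Corollary 1.3. Four technical lemmas are proved in Appendix A.

## 2. Dominant energy condition on almost null hypersurfaces

Let $(M,g)$ be a spacelike hypersurface with future unit normal $n$, and let $k(X,X')=\langle\nabla_Xn,X'\rangle$. The constraint densities are
$$8\pi\mu=\tfrac12\big(\mathrm{Scal}_g+(\operatorname{tr}k)^2-|k|^2\big)=G(n,n),\qquad 8\pi J=\operatorname{div}\big(k-(\operatorname{tr}k)g\big)=G(n,\cdot).$$
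Given a unit tangent vector $\nu$, we record them as the *triple*
$$8\pi\big(\mu+J(\nu),\ \mu-J(\nu),\ J|_{\nu^\perp}\big).$$
The condition $\mu\ge|J|$ says that the first two entries are nonnegative and that their product is at least the squared norm of the third. We call such triples *causal*. They form a convex cone.

Replacing $k$ by $k+\lambda g$ changes $8\pi\mu$ by $2\lambda\operatorname{tr}k+3\lambda^2$ and $8\pi J$ by $-2\,d\lambda$. So if $\mathbf g$ obeys the dominant energy condition with cosmological constant $-3a^2$, then $(g,k+\lambda g)$ satisfies $\mu\ge|J|$ wherever
$$\mathcal I:=2\big(\lambda\operatorname{tr}k-|\nabla\lambda|\big)\ge3a^2. \tag{7}$$
We always take $\lambda=w/\gamma$, where $\gamma=n(t)$ and $w$ is a smooth function on spacetime.

Let $f$ be a smooth *optical function*, meaning that $L=-\nabla f$ is future null. Assume $L(t)>0$, put $\ell=L/L(t)$, and let $\theta_\ell$ be the expansion of $\ell$. For a constant $B>0$, consider the level sets of $f-\varepsilon e^{-Bt}$. Let $\nu$ be their unit tangent vector in the direction of the gradient of $t$.

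**Lemma 2.1.** *On a compact set these level sets are spacelike for small $\varepsilon>0$, and $\gamma^{-2}$ is comparable to $\varepsilon$. Let $w,\alpha$ be smooth functions, and replace $k$ by*
$$\hat k=k+\gamma^{-1}(w\,g+\alpha\,\nu\otimes\nu). \tag{8}$$
*As $\varepsilon\to0$, the resulting change of the triple converges uniformly to*
$$\Big(2\big(w\operatorname{div}\ell-\ell(w)+2\kappa w+\alpha\theta_\ell\big),\ \ 2\operatorname{div}(w\ell),\ \ 0\Big), \tag{9}$$
*where $2\kappa=B+\ell(\log L(t))$ and the divergences are taken in spacetime. The quantity $\mathcal I$ converges to the smaller of the first two entries, computed with $\alpha=0$.*

*Proof.* The field $Z=n/\gamma$ is smooth in $\varepsilon$ and equals $\ell$ at $\varepsilon=0$. Moreover
$$\gamma^{-2}=-\langle Z,Z\rangle=2\varepsilon Be^{-Bt}/L(t)+O(\varepsilon^2),$$
so $Z(\log\gamma)\to\kappa$. The tangential gradient of $t$ is $\nabla t+\gamma^2Z$. Hence $\nu/\gamma\to\ell$, and $\gamma(n-\nu)$ converges smoothly to a null vector transverse to $\ell$. It follows that
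$$\gamma^{-1}\operatorname{tr}k=\operatorname{div}Z+Z(\log\gamma)\to\operatorname{div}\ell+\kappa,\qquad \nu(w/\gamma)\to\ell(w)-\kappa w.$$
Derivatives of $w/\gamma$ along $\nu^\perp$ tend to zero. This gives the terms involving $w$ and the statement about $\mathcal I$.

Put $\lambda'=\alpha/\gamma$. Up to terms of order $\gamma^{-2}$, adding $\lambda'\nu\otimes\nu$ changes $8\pi\mu$ by $\lambda'\operatorname{tr}_{\nu^\perp}k$. It changes $8\pi J$ by
$$\lambda'H\nu+\lambda'\nabla^g_\nu\nu-\nabla^\perp\lambda',$$
where $H=\operatorname{div}_g\nu$ and $\nabla^\perp$ is the gradient along $\nu^\perp$. The quantities $\operatorname{tr}_{\nu^\perp}k\pm H$ are the expansions along $n\pm\nu$. They equal $2\gamma\theta_\ell+o(\gamma)$ and $O(\gamma^{-1})$ respectively. Finally, $\nabla^g_\nu\nu=\nabla^\perp\log|\nabla^gt|$ is bounded. ∎

The first entry of (9) can be made large by increasing $B$ where $w>0$, or by increasing $\alpha$ where $\theta_\ell>0$. So the only real constraint on $w$ is the transport inequality $2\operatorname{div}(w\ell)>3a^2$.

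## 3. The retarded time function

Distances in this section refer to an auxiliary Riemannian metric. Constants are uniform on compact sets.

### 3.1. Basic properties

A *generator* of $N_u$ is a maximal null geodesic segment contained in it. The *cut locus* $\mathcal K$ is the set of past endpoints of generators. The facts below are standard in the theory of horizons; compare [CDGH].

**Lemma 3.1.** *The fronts $N_u$ are the level sets of a continuous function, still denoted by $u$, on an open set. Moreover:*

1. *Each point of $N_u$ lies on a generator that continues to a radial ray of the end. A limit of generators lies on a generator.*
2. *The set $\mathcal K$ is closed, and $u$ is smooth exactly off $\mathcal K$. There $L=-\nabla u$ is the affine tangent of the generators.*
3. *Label the generators by $x\in S^2$, and write their area element as $\varrho^2d\sigma$. Then $L(\varrho)\ge1$.*
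4. *Let $\ell_\omega$, $\omega\in S^2$, be the future null vectors at $p$ with $\ell_\omega(t)=1$. For small fixed $s_0$, put $F(p,\omega)=u(\exp_p(s_0\ell_\omega))$. Then $u(p)=\min_\omega F(p,\omega)$. The minimizers are the generator directions at $p$, and $F$ is smooth near them. In particular $u$ is locally semiconcave.*
5. *For each generator through $p$ there is a smooth optical function $f_p\ge u$ near $p$, with $f_p(p)=u(p)$ and $-\nabla f_p=L$ at $p$. These "supports" satisfy uniform bounds in every $C^j$.*

*Proof.* The boundary of the past of a closed set is ruled by null geodesics that reach the set or are future inextendible. Since $t$ is a time function, no inextendible causal curve stays in a compact set. By (3), each generator therefore reaches $\mathcal F$, where it is a radial ray. As $\partial_u$ is timelike far out, $N_u\subset P_{u'}$ for $u<u'$.

The function $\inf\{u:p\in P_u\}$ is upper semicontinuous because the sets $P_u$ are open. It is lower semicontinuous by the limit curve lemma. Indeed, by (3), causal curves to the far cones stay in a compact set until they reach a fixed large value of $r$. This proves continuity and (1).

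An interior point of a generator lies on no other generator, and is not a focal point, because $N_u$ is achronal. So the geodesic flow from the end is a local diffeomorphism there. By (1), it parametrizes all generators through nearby points, and $u$ is smooth nearby. Conversely, where $u$ is smooth, the flow of $\nabla u$ extends the generator to the past. This proves (2).

By the Raychaudhuri equation, $\varrho$ is concave in the affine parameter. In the end $\varrho=r$ and $L(r)=e^{-2\beta}\to1$. This proves (3).

The function $u$ is nondecreasing on future causal curves, and is constant only along generators. For a minimizing $\omega$, the point $\exp_p(s_0\ell_\omega)$ is not in $\mathcal K$. This proves (4).

For (5), take the $t$-line through that point. Define $f_p(p')$ as the value of $u$ where the future light cone of $p'$ meets this line. ∎

### 3.2. The size of the cut locus

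The *age* of a point with $t\ge-1/2$ is the amount of $t$ for which its generator extends to the past, truncated at $1/4$. By Lemma 3.1, the age is continuous and vanishes exactly on $\mathcal K$.

**Lemma 3.2.** *A point of age at least $\tau$ has distance at least $c\,\tau^{3/2}$ from $\mathcal K$.*

The proof uses an idea of Itoh–Tanaka [IT] and is given in Section A.1. What matters later is that the exponent is smaller than $2$.

Now let $\mathcal C$ cut $N=N_{u_0}$ in $S$. Near $S$, extend $\mathcal C$ to a foliation by level sets of an optical function $v$, with $v=0$ on $\mathcal C$. Extend the projection $y:\mathcal C\to Y$ so that it is constant along $\nabla v$. We have $L(v)\ge c>0$ for all generators of $N$ near $S$. For small $v$, the sections $N\cap\{v=\mathrm{const}\}$ are graphs over $Y$, Lipschitz in $(y,v)$.

**Lemma 3.3.** *For small $\tau$, every point of $S$ is within $C\tau$ of a point of $S$ of age at least $\tau$. The points of $S$ of age less than $\tau$ have total area at most $C\tau$.*

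*Proof.* For a suitable constant $C'$, the generators through $N\cap\{v=-C'\tau\}$ reach $S$ with age at least $\tau$. On the way, $y$ changes by $O(\tau)$. This gives the first claim.

The area element of a section of a null hypersurface depends only on the position of the section, and not on its slope. So $N\cap\{v=-C'\tau\}$ has area at least $|S|-C\tau$. The generators through it meet $S$ at distinct points, and $\varrho$ increases along them. The area formula gives the second claim. ∎

A causal curve in $N$ lies on a generator. Hence the compact set $\mathcal K_0=\mathcal K\cap N\cap\{t\ge-T\}$ contains no nonconstant causal curve. This has the following consequence, proved in Section A.2.

**Lemma 3.4.** *For any $\eta>0$ and $C_1>0$ there is a smooth function $w_0$ with $0<w_0\le\eta$ such that, near $\mathcal K_0$, we have $\ell(w_0)\ge C_1$ for every null vector $\ell$ with $\ell(t)=1$.*

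## 4. Construction of trapped initial data

In this section we prove Theorem 1.4. Keep the notation of Section 3.2, and put
$$N^+=(N\cap\{t>-T\})\setminus I^-(\Omega).$$
Each generator enters $N^+$ either through $S$ or at its past endpoint, and then stays in $N^+$.

### 4.1. Bending the section

Call a smooth graph $t=\Phi$ near $S$ *admissible* if $\nabla^2\Phi\ge-C_0$ and the normal $\xi=-\nabla(t-\Phi)$ is future causal with $\xi(v)\ge1/C_0$. We fix $C_0$ so large that $N\setminus\mathcal K$ and the level sets of all supports satisfy these two bounds with room to spare.

For $\varphi\in C^\infty(Y)$, put $S_\varphi=N\cap\{v=\varphi(y)\}$. Off $\mathcal K$, let $\underline\theta_\varphi$ be its future ingoing null expansion, normalized like $\underline\theta$.

**Lemma 4.1.** *For small $\rho>0$ there are $\varphi\in C^\infty(Y)$ and an open set $\mathcal O\subset Y$ with the following properties.*

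1. *All points of $S_\varphi\cap\mathcal K$ lie over $\mathcal O$.*
2. *For every admissible graph within distance $\rho$ of $N$, its intersection with $\{v=\varphi(y)\}$ has positive future ingoing expansion over $\mathcal O$.*
3. *Let $S'$ be the part of $S_\varphi$ over $Y\setminus\mathcal O$. As $\rho\to0$,*
$$\|\varphi\|_{C^1}\to0,\qquad|S'|\to|S|,\qquad\liminf\int_{S'}\underline\theta_\varphi\ge\int_S\underline\theta.$$

*Proof.* 1. We first compute the expansion. Put $\psi=v-\varphi(y)$. Then $\langle\nabla\psi,\nabla\psi\rangle=|\nabla\varphi|^2\ge0$. The ingoing null normal of the intersection in (2) is therefore $-\nabla\psi+b\xi$, with $0\le b\le C|\nabla\varphi|^2$. Its expansion is the trace, over the tangent plane of the intersection, of
$$-\nabla^2\psi-b\,\nabla^2(t-\Phi).$$
By admissibility, the second term contributes at least $-Cb$. The tangent plane is $O(|\nabla\varphi|)$-close to a plane in $\ker dv$ that is uniformly transverse to $\nabla v$.

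Fix a smooth metric $\sigma_Y$ on $Y$ within $1\%$ of the continuous metric induced from $S$. As $\rho+\|\varphi\|_{C^1}\to0$, the expansion is at least
$$-\Box v+\Pi^{ij}\nabla_i\nabla_j\varphi-o(1), \tag{10}$$
where $\Pi$ is within $5\%$ of $\sigma_Y^{-1}$. The term $-\Box v$ is the expansion of $-\nabla v$, and it is bounded.

2. Consider the set of $y\in Y$ whose point on $S$ is within $\rho$ of $\mathcal K$. Choose a maximal $\rho$-separated subset $\{z_i\}$ of it. By Lemma 3.2, the points of $S$ over the disjoint discs $D(z_i,\rho/2)$ have age at most $C\rho^{2/3}$. By Lemma 3.3, there are at most $C\rho^{-4/3}$ such discs.

By Lemma 3.3 we can also choose $y_i\in D(z_i,\rho)$ whose point on $S$ has age at least $c\rho$. That point has distance at least $c\rho^{3/2}$ from $\mathcal K$.

3. Let $\chi$ be a nonincreasing cutoff equal to $1$ on $[0,3]$ and to $0$ on $[4,\infty)$. For a constant $K$, put
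$$\phi(d)=K\rho^2\int_{d/\rho}^\infty s^{-5/4}\chi(s)\,ds.$$
Then $\phi''\ge\frac54|\phi'|/d$ everywhere, and $\phi''\ge cK$ for $d\le3\rho$.

Let $\varphi_i=\phi(\operatorname{dist}(\cdot,y_i))$ outside the core $\overline D(y_i,\rho^{8/5})$. Extend it smoothly over the core, at the scale of the core. Outside the core, for small $\rho$,
$$\Pi^{jl}\nabla_j\nabla_l\varphi_i\ge0.95\,\phi''-1.06\,|\phi'|/d\ge\phi''/10.$$
Direct computation gives
$$|\varphi_i|\le C\rho^{37/20},\qquad|\nabla\varphi_i|\le C\rho^{1/4},\qquad\int_Y|\nabla^2\varphi_i|\le C\rho^{37/20}.$$

Let $\varphi=\sum_i\varphi_i$, and let $\mathcal O$ be $\bigcup_iD(y_i,3\rho)$ with all cores removed. The supports have bounded overlap. Hence $|\varphi|\le C\rho^{37/20}$, and
$$\|\varphi\|_{C^1}+\|\nabla^2\varphi\|_{L^1}+|\mathcal O|\to0. \tag{11}$$

4. For $K$ large, independently of $\rho$, assertion (2) follows from (10).

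The points of $S$ and $S_\varphi$ over the same $y$ are $O(\rho^{37/20})$ apart. So a point of $S_\varphi\cap\mathcal K$ lies over some $D(y_i,2\rho)$. It cannot lie over a core, because $\rho^{8/5}\ll\rho^{3/2}$. This proves (1).

Almost every point of $S$ is outside $\mathcal K$, and $\nabla u$ is continuous at such points. So (3) follows from (10), (11) and bounded convergence. ∎

We fix a small $\rho$. From now on, $N^+$ is bounded by $S_\varphi$ instead of $S$. Write $|S'|=4\pi R'^2$.

### 4.2. The shell

For a function $w$ on $N^+\setminus\mathcal K$, define $q$ and the *charge* $Q$ by
$$w\ell=qL,\qquad Q=\varrho^2q.$$
Since $\operatorname{div}L=2L(\varrho)/\varrho$, we have
$$L(Q)=\varrho^2\operatorname{div}(w\ell). \tag{12}$$

**Lemma 4.2.** *For small $\eta>0$ there is a smooth function $w$ near $N^+$ with the following properties.*

1. *Near $\mathcal K\cap N^+$ we have $w>0$ and $2\operatorname{div}(w\ell)\ge3a^2+1$, both for $u$ and for each support.*
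2. *$2\operatorname{div}(w\ell)>3a^2$ on $N^+\setminus\mathcal K$.*
3. *$\underline\theta_\varphi+2q>0$ on $S'$.*
4. *$Q=\frac12a^2r^3+Q_\infty(x)+O(r^{-\delta})$, where $Q_\infty$ is smooth and*
$$\frac1{4\pi}\int_{S^2}Q_\infty\le-\frac1{8\pi}\int_{S'}\underline\theta_\varphi-\frac{a^2R'^3}2+C\eta.$$
*The constant $C$ does not depend on $\eta$.*

*Proof.* The quantity $\operatorname{div}\ell$ is bounded below, for the supports and for $u$. So Lemma 3.4 gives a function $w_0\le\eta$ that satisfies (1). Choose $\tau_1$ so that (1) holds for $w_0$ at all points of $N^+$ of age at most $\tau_1$.

Let $\chi$ be a smooth cutoff on $N^+$ that vanishes near $\mathcal K$ and equals $1$ where the age is at least $\tau_1$. Let $\chi_S$ be a cutoff on $S_\varphi$ that vanishes near $\mathcal K$ and equals $1$ on $S'$. Fix a smooth positive function $\varpi$ equal to $r^{-4}$ far out.

Along the generators, solve
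$$\operatorname{div}(w\ell)=(1-\chi)\operatorname{div}(w_0\ell)+\chi\big(\tfrac32a^2+\eta\varpi\big).$$
The initial conditions are $w=w_0$ near the past endpoints, and
$$q=(1-\chi_S)q_0+\chi_S\big(\eta-\tfrac12\underline\theta_\varphi\big)\quad\text{on }S_\varphi,$$
where $q_0$ and $Q_0$ denote the quantities associated with $w_0$.

The source and the initial data for $w-w_0$ vanish near $\mathcal K$. A point near $\mathcal K$ has small age, so the past of its generator stays near $\mathcal K$. Hence $w-w_0$ is smooth and vanishes near $\mathcal K$. We extend it off $N^+$, keeping these properties. Then (1), (2) and (3) hold. The expansion in (4) follows from (12) and (2).

It remains to bound $Q_\infty$. The charge $Q_0$ lies in $[0,C\eta]$ and increases until the age reaches $\tau_1$. So the term with $1-\chi$ contributes at most $C\eta$ to $Q$. By Lemma 3.1(3), $\frac32a^2\varrho^2\le L(\frac12a^2\varrho^3)$. Integrating (12) from the point where a generator enters $N^+$ gives
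$$Q_\infty\le\big(Q-\tfrac12a^2\varrho^3\big)\big|_{\rm entry}+C\eta.$$
On $S'$, the entry charge is $\varrho^2(\eta-\frac12\underline\theta_\varphi)$. For all other generators it is at most $C\eta$, because $\underline\theta_\varphi>0$ over $\mathcal O$.

Now integrate over $S^2$. On the labels of $S'$ we have $\frac1{4\pi}\int\varrho^2d\sigma=R'^2$. Hölder's inequality then gives $\frac1{4\pi}\int\varrho^3d\sigma\ge R'^3$. ∎

### 4.3. Replacing the end

By *cone data* we mean the restriction of $(h,\beta,U,V)$ to one cone. They determine three components of the Einstein tensor:

- $e_1=G(\partial_r,\partial_r)$;
- $e_2=G(\partial_r,\cdot)$ restricted to the coordinate spheres;
- $e_3=G(\partial_r,\underline\ell)$, where $\underline\ell$ is the other null normal of the spheres, with $\langle\partial_r,\underline\ell\rangle=-1$.

Explicitly, by the Bondi–Sachs hypersurface equations [MW],
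$$\begin{aligned}e_1&=4r^{-1}\partial_r\beta-\tfrac14|\partial_rh|_h^2,\\ 2r^2(e_2)_A&=\partial_r\big(r^4e^{-2\beta}h_{AB}\partial_rU^B\big)-2r^4\partial_r(r^{-2}D_A\beta)+r^2D^B\partial_rh_{AB},\\ 2r^2e_3&=\mathrm{Scal}_h-2e^{-2\beta}\partial_rV-2\Delta_h\beta-2|D\beta|_h^2+r^{-2}e^{-2\beta}D_A\partial_r(r^4U^A)-\tfrac12r^4e^{-4\beta}|\partial_rU|_h^2.\end{aligned} \tag{13}$$
Here $D$ is the connection of $h$.

Call cone data *strict* if locally there is $c>0$ such that
$$e_1\ge0,\qquad e_3\ge c,\qquad|e_2|_{\mathbf g}^2\le2e_1(e_3-c).$$
Equivalently, $(G+c\,\mathbf g)(\partial_r,\cdot)$ is nonnegative on future causal vectors.

For $m>0$, the *model of mass $m$* is the region of large $r$ in
$$-\big(1-2m/r+r^{-2}\big)dt^2+\big(1-2m/r+2r^{-2}\big)^{-1}dr^2+r^2\sigma.$$
In the static frame, its Einstein tensor has energy density $2r^{-4}$ and pressures $O(r^{-5})$. So locally $G+c\,\mathbf g$ is nonnegative on pairs of future causal vectors, for some $c>0$. Its static slices have ADM mass $m$.

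**Lemma 4.3.** *Let strict cone data satisfy (2) with $a=0$, and put $(\hat E,\hat P)=\frac1{4\pi}\int_{S^2}\mathfrak m\,(1,x)\,d\sigma$. Let $E'>\max(\hat E,|\hat P|)$. For all large $r_1$ there are strict cone data which*

- *agree with the given data for $r\le r_1$;*
- *agree for $r\ge6r_1$ with the data of a cone in the model of mass $m=(E'^2-|\hat P|^2)^{1/2}$.*

The proof is an explicit interpolation and is given in Section A.3.

### 4.4. Proof of Theorem 1.4

**Step 1: the modified spacetime.** By (12) and (13), replacing $V$ by $V-2Q$ leaves $e_1$ and $e_2$ unchanged and adds $2\operatorname{div}(w\ell)$ to $e_3$. By Lemma 4.2, the cone data $(h,\beta,U,V-2Q)$ on $N$ are therefore strict. They satisfy (2) with $a=0$, and their energy is
$$\hat E=E(u_0)+\frac1{4\pi}\int_{S^2}Q_\infty.$$

Choose $E'$ and a large $r_1$, and apply Lemma 4.3. Denote the resulting data by $(\tilde h,\tilde\beta,\tilde U,\hat V)$. Cut $Q$ off to zero on $[6r_1,7r_1]$, and redefine $w$ so that its charge is the new $Q$.

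Extend $(\tilde h,\tilde\beta,\tilde U,\hat V+2Q)$ to nearby values of $u$ as a metric of the form (1). We do this so that the metric equals $\mathbf g$ for $r\le r_1$ and equals the model for $r\ge7r_1$. We work with this metric from now on, and keep the function $t$, which still increases along the generators.

On each compact subset of $N^+\setminus\mathcal K$ there is now $c>0$ such that
$$\mathbf E(\ell,\cdot)\ge0\ \text{ on future causal vectors, where }\ \mathbf E=G-\big(2\operatorname{div}(w\ell)-c\big)\mathbf g. \tag{14}$$

**Step 2: a spacelike hypersurface with $\mu\ge|J|$.** Let $\mathcal W$ be a small neighborhood of $\mathcal K\cap N^+$ on whose closure Lemma 4.2(1) holds. Choose $B$ so large that, for every $\alpha\ge0$, the first two entries of (9) are at least $3a^2+1$ on $\mathcal W$. We require this for $u$ and for all supports.

Consider the Lipschitz hypersurface
$$u-\varepsilon e^{-Bt}=u_0, \tag{15}$$
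out to a large fixed radius in the model region. For small $\varepsilon$, it is touched from the past, at each of its points in $\mathcal W$, by a smooth spacelike graph with $\mathcal I\ge3a^2+\frac12$.

**Lemma 4.4.** *Let $\mathcal W'\Subset\mathcal W$ be any neighborhood of $\mathcal K\cap N^+$, and let $\varepsilon$ be small. By an arbitrarily $C^0$-small change inside $\mathcal W'$, the hypersurface (15) can be made smooth and spacelike, admissible near $S$, and such that $\mathcal I>3a^2$ in $\mathcal W'$.*

The proof is a regularized maximum construction and is given in Section A.4.

Let $M$ be the part of the smoothed hypersurface that is bounded by $\{v=\varphi(y)\}$ and approximates $N^+$. Give it the tensor $\hat k$ of (8). We take $\alpha\ge0$ with the following properties:

- it vanishes on $\mathcal W'$;
- it equals a constant $\alpha_0$ outside $\mathcal W$, out to $r=8r_1$;
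- it vanishes for $r\ge9r_1$.

We check $\mu\ge|J|$ region by region, for small $\varepsilon$.

In $\mathcal W'$ it follows from (7). In $\mathcal W\setminus\mathcal W'$ it follows from Lemma 2.1 and the choice of $B$.

For $r\ge8r_1$ we have $w=0$. The triple of the model is a causal triple plus $(c,c,0)$, and $\alpha$ adds $(2\alpha\theta_\ell,0,0)+o(1)$. The sum is causal.

On the remaining compact region, $M$ is within $O(\varepsilon)$ of $N$, and $n/\gamma=\ell+O(\varepsilon)$. Since $\varepsilon=O(\gamma^{-2})$, (14) shows that $\mathbf E(n,\cdot)$ differs by $O(\gamma^{-1})$ from a covector that is nonnegative on future causal vectors. Now $n+\nu=O(\gamma)$ and $n-\nu=O(\gamma^{-1})$. So this error contributes $(O(1),o(1),o(1))$ to the triple.

The tensor $G-\mathbf E$ contributes $c-2\operatorname{div}(w\ell)$ to each of the first two entries. Adding (9), the triple of $(g,\hat k)$ is a causal triple plus
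$$\big(2\alpha_0\theta_\ell+O(1),\ c+o(1),\ o(1)\big).$$
As $\varepsilon\to0$, the bound on the $O(1)$ term does not depend on $\alpha_0$. Since $\theta_\ell>0$, this triple is causal if we take $\alpha_0$ large and then $\varepsilon$ small.

**Step 3: the boundary is trapped.** The change (8) raises the expansion of $\partial M$ along a future null normal $\underline L$ by at least $-2w\langle\underline L,n/\gamma\rangle$.

Away from $\mathcal K$, the boundary converges smoothly to $S_\varphi$, and this amount tends to $2q$ when $\underline L(u)=1$. We have $\underline\theta_\varphi+2q>0$ on $S'$ by Lemma 4.2(3). Over $\mathcal O$, the formula for $q$ on $S_\varphi$ gives
$$\underline\theta_\varphi+2q=(1-\chi_S)(\underline\theta_\varphi+2q_0)+2\chi_S\eta>0.$$
Near $\mathcal K$ we have $w>0$, and the expansion is already positive by Lemma 4.1.

So for $\mathcal W'$ and $\varepsilon$ small, $\operatorname{tr}_{\partial M}\hat k-H>0$. Thus $(M,g,-\hat k)$ satisfies the boundary condition of Theorem 1.1.

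**Step 4: continuation to spacelike infinity.** In the model region, use Bondi coordinates $(u',r',x')$ in the rest frame, supertranslated so that our cone is $\{u'=0\}$. The metric coefficients do not depend on $u'$. On the cone, $x'$ is a Möbius transform of $x$.

On a distant compact range of $r'$, the hypersurface has the form $u'+\varepsilon\Psi_\varepsilon(r',x')=0$. Here $\Psi_\varepsilon$ converges smoothly and $\partial_{r'}\Psi_\varepsilon\ge c>0$. Continue it as
$$u'+\Psi=0,\qquad\Psi=\varepsilon\chi(r')\Psi_\varepsilon+\Psi_1(r').$$
The function $\chi$ cuts off to zero. The function $\Psi_1$ starts at zero, satisfies $0\le\Psi_1'\le1$, and has $\Psi_1'=1$ wherever $\chi\ne1$.

Then $\partial_{r'}\Psi\ge c\varepsilon$ and $D\Psi=O(\varepsilon)$. By (1), omitting primes,
$$|d(u+\Psi)|^2=-e^{-2\beta}\partial_r\Psi\Big(2-\frac Vr\partial_r\Psi+2U^A\partial_A\Psi\Big)+r^{-2}|D\Psi|_h^2<0.$$
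So the continuation is spacelike. Its unit normal satisfies $n(x')=O(r'^{-2})+O(\sqrt\varepsilon)$, where the second term occurs only on a compact range of $r'$. Hence $|dx'|_g=O(1/r')$ for small $\varepsilon$.

Far out, $u'+r'$ differs from the static time by $O(\log r')$, with gradient $O(1/r')$. A cutoff at a large radius therefore bends the hypersurface into a static slice, keeping it uniformly spacelike. We obtain data as in Theorem 1.1, with ADM mass $m$.

**Step 5: the enclosing area.** The generators that cross $S_\varphi$ outside $\mathcal K$ form an open set of labels. Let $\varrho_0(x)$ be the value of $\varrho$ at the crossing. Choose a smooth function $\chi(x)$, compactly supported in this set, with $0\le\chi\le1-\eta$ and $\chi=1-\eta$ on the labels of $S'$.

In $N^+$, the generators with labels in $\operatorname{supp}\chi$ stay away from $\mathcal K$. We take $\mathcal W'$ disjoint from them. Pull back $\chi\varrho_0^2\,d\sigma$ by the label map, and extend it by zero near $\mathcal K$. This gives a smooth closed $2$-form on $M$.

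Before the continuation of Step 4 begins, we switch by a cutoff from $x$ to the Möbius transform of $x'$. The two maps differ by $O(\varepsilon)$ in $C^1$, so this changes their differentials by $O(\sqrt\varepsilon)$ in the norm of $g$.

The labels are constant along $\ell$, so $n(x)=O(\sqrt\varepsilon)$. Hence the norm of the form tends to $\chi\varrho_0^2/\varrho^2\le1-\eta$. On the continuation its norm is $O(r'^{-2})$, which is less than $1$ if the continuation starts far enough out. By Stokes' theorem, every surface enclosing $\partial M$ has area at least $(1-\eta)|S'|$.

**Step 6: conclusion.** Theorem 1.1 now gives
$$\big(E'^2-|\hat P|^2\big)^{1/2}\ge\tfrac12\sqrt{1-\eta}\,R'\qquad\text{for every }E'>\max(\hat E,|\hat P|).$$
Since $R'>0$, this forces $\hat E>|\hat P|$, and then $\hat E\ge\frac12\sqrt{1-\eta}\,R'$. Insert Lemma 4.2(4) and let $\eta\to0$:
$$E(u_0)\ge\frac{R'}2\big(1+a^2R'^2\big)+\frac1{8\pi}\int_{S'}\underline\theta_\varphi.$$
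Letting $\rho\to0$ and using Lemma 4.1(3) proves (6). ∎

## 5. Proof of the main theorem

Put $\Omega_u=\Sigma\setminus P_u$. Call $u_0$ *critical* if, at some point of $N_{u_0}\cap\Sigma$, the projections to $T\Sigma$ of the generator directions have $0$ in their convex hull.

By Lemma 3.1(4) and Carathéodory's theorem, such a $u_0$ is a critical value of a smooth function
$$(p,\omega_1,\dots,\omega_j,s)\longmapsto\sum_{i=1}^js_iF(p,\omega_i).$$
Here $p\in\Sigma$, $j\le4$, and $s$ lies in the open simplex. By Sard's theorem, almost every $u_0$ is noncritical; compare [Rif]. For such $u_0$, the set $\Omega_{u_0}$ is a Lipschitz domain with perimeter $A(u_0)$.

### 5.1. The derivative at a noncritical value

**Lemma 5.1.** *If $u_0$ is noncritical, then as $d\searrow0$,*
$$A(u_0-d)\ge A(u_0)+4\pi d\,\big(R+a^2R^3-2E\big)(u_0)-o(d).$$

*Proof.* 1. Mollify $u|_\Sigma$ near $\partial\Omega_{u_0}$ to get functions $u^j$. Let $\Omega^j$ be the corresponding smooth approximation of $\Omega_{u_0}$, bounded by $\{u^j=u_0\}$. Semiconcavity gives $\nabla^2u^j\le C$, and noncriticality gives $|\nabla u^j|\ge c$. So the sets $\Omega^j$ satisfy a uniform exterior ball condition.

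Let $p$ lie on the past outward null normal from $y\in\partial\Omega^j$, at a small time $-s$. Then $J^+(p)\cap\Sigma$ is a nearly round ball of radius comparable to $s$. It lies in the exterior ball at $y$, and it touches $\Omega^j$ only at $y$, nondegenerately.

Consequently there is $T>0$, independent of $j$, for which $\mathcal C_j=\partial I^-(\Omega^j)\cap\{-T\le t<0\}$ is smooth and is swept out by these normals. Its expansion towards the past is at least $-C$.

2. By noncriticality, near each point of $\partial\Omega_{u_0}$ there is a vector in $T\Sigma$ that has uniformly positive inner product with the projections of all nearby generators. The same then holds for the outward normals of $\Omega^j$.

So, after decreasing $T$, the future generators of $\mathcal C_j$ make a definite angle with all generators of the fronts. In particular, $u$ increases along them at a definite rate.

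For small $d$, the set $\Omega_{u_0-d}$ is close to $\Omega_{u_0}$. The $t$-line through a point of $N_u\cap\{t=-T\}$ meets $\Sigma$ in $\Omega_u$. Hence, for $u\in[u_0-d,u_0]$ and large $j$, such points lie in $I^-(\Omega^j)$. It follows that $\mathcal C_j$ cuts $N_u$ for all $u\in[u_0-d,u_0-d_j]$, where $d_j\to0$.

3. Let $A_j(u)=|\mathcal C_j\cap N_u|=4\pi R_j(u)^2$. This function is Lipschitz, with derivative $\int\underline\theta$. By Theorem 1.4,
$$A_j'\le-4\pi\big(R_j+a^2R_j^3-2E\big). \tag{16}$$
The bound on the expansion gives
$$A_j(u)\ge\big(1-C(u_0-u+d_j)\big)|\partial\Omega^j|.$$
Lower semicontinuity of perimeter gives $\liminf|\partial\Omega^j|\ge A(u_0)$.

Finally, $A(u)\ge A_j(u)$. Indeed, almost every point of $\mathcal C_j\cap N_u$ flows along its generator to $\Sigma$, injectively and with increasing area element. Integrating (16) and letting $j\to\infty$ proves the lemma. ∎

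### 5.2. Proof of Theorem 1.2

We must control the singular part of $A'$. On $\Sigma$, we have $|\nabla u|\ge c>0$ almost everywhere, locally uniformly. Let $\Xi$ be the gradient of a smooth convex radial function on the tangent spaces which equals the norm outside the ball of radius $c/2$.

For mollifications $u^j$ we have
$$\operatorname{div}\Xi(\nabla u^j)=\operatorname{tr}\big(D\Xi\circ\nabla^2u^j\big)\le C.$$
Hence $\operatorname{div}(\nabla u/|\nabla u|)\le C$ in the sense of distributions. For $0\le\chi\in C_c^\infty(I)$, the coarea formula gives
$$-\int\chi'A\,du=-\int_\Sigma\Big\langle\nabla\chi(u),\frac{\nabla u}{|\nabla u|}\Big\rangle\le C\int_\Sigma\chi(u)\le C'\int\chi A\,du.$$
So $A$ agrees almost everywhere with a function of locally bounded variation, and the singular part of its derivative is nonpositive. Lemma 5.1 bounds the absolutely continuous part. This proves (4).

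If $E\le m$ and $R>r_m$, then (4) reads
$$R'\le-\tfrac12\big(1+a^2R^2-2m/R\big)<0.$$
So the condition $R>r_m$ persists backwards from $u_2$, and integration gives (5). ∎

### 5.3. Proof of Corollary 1.3

The sets $\Omega_u$ decrease to $\Sigma\setminus\bigcup_uP_u$. By lower semicontinuity of perimeter, $\liminf R(u)\ge R_{\mathcal H}$ as $u\to\infty$ through noncritical values. If the corollary failed, (4) would give $A'\le-c<0$ for all large $u$. This contradicts $A\ge0$. ∎

## Appendix A. Proofs of the technical lemmas

### A.1. Proof of Lemma 3.2

Let $p_0$ have age at least $\tau$; we may assume $\tau$ is small. Let $\omega_0$ be its generator direction, and put
$$\Gamma(\omega)=F(p_0,\omega)-u(p_0).$$

Let $p_-$ be the point at time $\tau$ before $p_0$ on the generator. The squared Lorentzian distance from $p_-$ to $\exp_{p_0}(s_0\ell_\omega)$ is smooth in $(\tau,\omega)$. It vanishes for $\tau=0$, and vanishes to second order for $\omega=\omega_0$. As in Minkowski space, it is comparable to $\tau|\omega-\omega_0|^2$ when $s_0$ is small. Since $u(p_-)=u(p_0)$ and $u$ grows at a definite rate along $\partial_t$,
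$$\Gamma(\omega)\ge c\tau|\omega-\omega_0|^2. \tag{17}$$

Use a coordinate $z$ centered at $\omega_0$, and put $\mathbf Q=D^2\Gamma(0)\ge c\tau$ and $\mathbf T=D^3\Gamma(0)$. We know that $\Gamma\ge0$ and that its fourth derivatives are bounded. For a unit vector $e$, evaluating $\Gamma$ at $\pm c\,\mathbf Q(e)^{1/2}e$ gives $|\mathbf T(e,e,e)|\le C\mathbf Q(e)^{1/2}$. By polarization,
$$|\mathbf T(z,e,e)|\le C\big(\mathbf Q(z)^{1/2}+|z|\,\mathbf Q(e)^{1/2}\big). \tag{18}$$

Let $d=\operatorname{dist}(p,p_0)\le\vartheta\tau^{3/2}$, with $\vartheta$ small, and let $z$ minimize $F(p,\cdot)$. Since $F$ is Lipschitz, (17) places $z$ in the region where $F$ is smooth. There $\Gamma(z)\le Cd|z|$. Together with (17), this gives
$$|z|^2\le C\vartheta^2\tau,\qquad\Gamma(z)\le C\vartheta^2\tau^2.$$
Taylor's formula and (18) then give $\mathbf Q(z)\le C(\Gamma(z)+|z|^4)\le C_2\vartheta^2\tau^2$.

So all minimizers lie in the ellipse $\{\mathbf Q\le C_2\vartheta^2\tau^2\}$. On this ellipse, (18) gives
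$$D_z^2F(p,z)(e,e)\ge\mathbf Q(e)-C\big(\vartheta\tau+\vartheta\sqrt\tau\,\mathbf Q(e)^{1/2}+d\big)>0$$
for small $\vartheta$. The minimizer is therefore unique and nondegenerate. Hence $u$ is smooth near $p$, and $p\notin\mathcal K$. ∎

### A.2. Proof of Lemma 3.4

The construction is in the spirit of Fathi–Siconolfi [FS]. For $X\in T_p\mathcal M$, let
$$e(p,X)=\operatorname{dist}(p,\mathcal K_0)\,|X|+\operatorname{dist}(X,\text{future causal cone at }p).$$
Define
$$\zeta_j(p)=\sup\int\big(|\dot c|-j\,e(c,\dot c)\big)\ \ge0,$$
where the supremum is over Lipschitz curves $c$ ending at $p$.

We claim that $\sup\zeta_j\to0$. Otherwise there are $s>0$ and, for arbitrarily large $j$, curves on which the integral exceeds $s$. Each such curve contains an arc of length between $s/2$ and $s$ on which $\int e\le s/j$. A subsequence of these arcs converges to a causal curve in $\mathcal K_0$, along which $t$ increases by a definite amount. This is impossible.

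Appending short segments to curves shows that $\zeta_j$ is locally Lipschitz. It also shows that $d\zeta_j(X)\ge\frac34|X|$ almost everywhere near $\mathcal K_0$, for future causal $X$. Mollify $\zeta_j$, multiply by a large constant independent of $j$, and add $\eta/2$. For large $j$ this gives $w_0$. ∎

### A.3. Proof of Lemma 4.3

This is an elementary case of characteristic gluing; compare [ACR].

**1. The model cone.** We use the standard action of the BMS group on a stationary end [FN]. After a boost with velocity $\mathbf v$ and a supertranslation by $f$, the model satisfies (2) with $a=0$ and
$$\mathfrak m_1=\frac{m(1-|\mathbf v|^2)^{3/2}}{(1-\mathbf v\cdot x)^3},\qquad C_1=-2D^2f+(\Delta f)\sigma.$$
For $\mathbf v=\hat P/E'$, its energy-momentum is $(E',\hat P)$.

Put $s=E'-\hat E>0$ and $\hat C=C_1-C$. The function $\mathfrak m_1-s-\mathfrak m$ has no spherical harmonics of degree $0$ or $1$. Also $D^AD^B(C_1)_{AB}=-\Delta(\Delta+2)f$. So we can choose $f$ with
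$$\mathfrak m_1-s=\mathfrak m-\tfrac14D^AD^B\hat C_{AB}.$$
Add $2s$ to the function $V$ of the model cone. By (13), these shifted data are still strict. Their mass aspect is $\mathfrak m_1-s$.

**2. Interpolation.** Let $\chi(r/r_1)$ rise from $0$ to $1$ on $[3r_1,4r_1]$, and put $\Theta=\chi/2r$. Write $h=\sigma\exp(\mathsf H)$ with $\mathsf H$ trace free. We join the given data to the shifted model data by taking the leading terms
$$\begin{aligned}\mathsf H&=r^{-1}C+(2\Theta-2r\Theta'-r^2\Theta'')\hat C,\\ U^A&=-\tfrac12r^{-2}D_BC^{AB}+\Theta'D_B\hat C^{AB},\\ V&=r-2\mathfrak m+r\Theta\,D^AD^B\hat C_{AB},\end{aligned}$$
and interpolating the remainders with $\chi$.

The leading terms of (13) cancel. This follows from the identities
$$(r^4\Theta'')'+r^2(2\Theta-2r\Theta'-r^2\Theta'')'=0,$$
$$(2\Theta-2r\Theta'-r^2\Theta'')-2(r\Theta)'+r^{-2}(r^4\Theta')'=0.$$
Hence $e_1$, $|e_2|_{\mathbf g}$ and $e_3$ are $O(r_1^{-3-\delta})$ on $[3r_1,4r_1]$. Elsewhere the data are strict.

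**3. Restoring strictness.** Let $b_1,b_2$ be smooth nondecreasing functions that rise from $0$ to $1$. Take $b_1'$ supported in $[1,6]$ and positive on $[2,5]$. Take $b_2'$ supported in $[2,5]$ and positive on $[3,4]$.

First subtract $2s\,b_1(r/r_1)$ from $V$. This undoes the shift for $r\ge6r_1$. It leaves $e_1$ and $e_2$ unchanged and never decreases $e_3$. On $[2r_1,5r_1]$ it raises $e_3$ by at least $c\,s\,r_1^{-3}$.

Next put $\beta_*=\epsilon_1r_1^{-1}b_2(r/r_1)$, and replace $(\beta,U,V)$ by $(\beta+\beta_*,e^{2\beta_*}U,e^{2\beta_*}V)$. Where $\beta_*$ is constant, this is a rescaling of $u$ and does not change (13). In general:

- $e_1$ rises by $4\epsilon_1b_2'/(rr_1^2)$;
- $e_3$ changes by $O(\epsilon_1r_1^{-3})$;
- $e_2$ changes by $O\big(\epsilon_1r_1^{-4}(b_2'+|b_2''|)\big)$ in norm.

Since $b_2'\ge0$ is smooth and compactly supported, $|b_2''|^2\le Cb_2'$. Choose $\epsilon_1\ll s$, and then $r_1$ large. The total change of $(e_1,e_2,e_3)$ is then itself strict on $[2r_1,5r_1]$. On $[3r_1,4r_1]$ it dominates the errors of step 2. ∎

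### A.4. Proof of Lemma 4.4

We adapt Richberg's patching argument [Ri]. Fix $\varepsilon$, and write (15) as a graph $t=\Phi$.

For a spacelike graph, $k$ is a positive multiple of $\nabla^2\Phi$ plus lower order terms. Also $\nabla^g\gamma$ equals $k(\nabla^gt)$ plus lower order terms, and $|\nabla^gt|<\gamma$. Hence, on compact sets of spacelike $1$-jets:

- $\mathcal I$ is concave in $\nabla^2\Phi$;
- adding a nonnegative form $\mathsf P$ to $\nabla^2\Phi$ raises $\mathcal I$ by at least $c\operatorname{tr}\mathsf P$.

Choose open sets $\mathcal V_1\Subset\mathcal V_2\subset\Sigma$ such that $\mathcal V_1$ contains the relevant singular points of $\Phi$, and the graph over $\mathcal V_2$ lies in $\mathcal W'$. For $z\in\overline{\mathcal V_1}$, let $\Phi_z\le\Phi$ be the touching graph given by a support.

By the uniform bounds on supports, there are small $\vartheta,s>0$ such that $\Phi_z-\vartheta\operatorname{dist}(\cdot,z)^2$ is spacelike with $\mathcal I>3a^2$ on the closed ball of radius $2s$ about $z$.

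Let $\chi_0$ be a cutoff that vanishes near the singular points and equals $1$ outside a compact subset of $\mathcal V_1$. Let $\Phi_0$ be $\Phi$ lowered by a bump function that is supported in $\mathcal V_2$, with maximum $\vartheta'<\vartheta s^2$ attained on $\mathcal V_1$. For $\vartheta'$ small, $\Phi_0$ is spacelike with $\mathcal I>3a^2$ on $\operatorname{supp}\chi_0\cap\overline{\mathcal V_2}$.

Choose a finite net $\{z_i\}\subset\overline{\mathcal V_1}$, and put $\Phi_i=\Phi_{z_i}-\vartheta\operatorname{dist}(\cdot,z_i)^2$. Take the net so fine that $\max_{i\ge1}\Phi_i>\Phi-\vartheta'$ on $\overline{\mathcal V_1}$. Let $\chi_i$ equal $1$ on the ball of radius $s$ about $z_i$, with support in the ball of radius $2s$. Put
$$\tilde\Phi=j^{-1}\log\sum_{i\ge0}\chi_ie^{j\Phi_i}.$$
This function is smooth and equals $\Phi$ outside $\mathcal V_2$.

Where $d\chi_i\neq0$, the function $\Phi_i$ lies a definite amount below another one whose cutoff equals $1$. So derivatives of the cutoffs contribute exponentially small errors as $j\to\infty$.

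Let $\pi_i=\chi_ie^{j(\Phi_i-\tilde\Phi)}$, $p_i=d\Phi_i$ and $\bar p=\sum\pi_ip_i$. Then $d\tilde\Phi=\bar p+o(1)$, which is spacelike by convexity. Moreover
$$\nabla^2\tilde\Phi=\sum\pi_i\nabla^2\Phi_i+j\sum\pi_i(p_i-\bar p)\otimes(p_i-\bar p)+o(1).$$
These two formulas show that admissibility is preserved. Since $\sum\pi_i|\Phi_i-\tilde\Phi|\to0$, they also give
$$\mathcal I[\tilde\Phi]\ge\sum\pi_i\Big(\mathcal I[\Phi_i]-C|p_i-\bar p|+cj|p_i-\bar p|^2\Big)-o(1)>3a^2$$
for large $j$. ∎

## References

[ACR] S. Aretakis, S. Czimek, I. Rodnianski, *The characteristic gluing problem for the Einstein equations and applications*, arXiv:2107.02441.

[Br] H. Bray, *Proof of the Riemannian Penrose inequality using the positive mass theorem*, J. Differential Geom. 59 (2001).

[CDGH] P. Chruściel, E. Delay, G. Galloway, R. Howard, *Regularity of horizons and the area theorem*, Ann. Henri Poincaré 2 (2001).

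[Da] M. Dafermos, *Spherically symmetric spacetimes with a trapped surface*, Classical Quantum Gravity 22 (2005).

[Do1] C. Dong, *The σ-inverse mean curvature flow and the generalized Penrose conjecture*, arXiv:2605.26504.

[Do2] C. Dong, *The Penrose conjecture for initial data sets satisfying a 2-convexity condition*, arXiv:2607.20741.

[EH] N. Engelhardt, G. Horowitz, *A holographic argument for the Penrose inequality in AdS*, arXiv:1903.00555.

[El] A. Ellithy, *The spacetime Penrose inequality under a quasi final state hypothesis*, arXiv:2605.18730.

[FN] É. Flanagan, D. Nichols, *Conserved charges of the extended Bondi–Metzner–Sachs algebra*, Phys. Rev. D 95 (2017).

[FS] A. Fathi, A. Siconolfi, *On smooth time functions*, Math. Proc. Cambridge Philos. Soc. 152 (2012).

[GHIW] S. Green, S. Hollands, A. Ishibashi, R. Wald, *Superradiant instabilities of asymptotically anti-de Sitter black holes*, Classical Quantum Gravity 33 (2016).

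[GW] S. Gao, R. Wald, *Theorems on gravitational time delay and related issues*, arXiv:gr-qc/0007021.

[HI] G. Huisken, T. Ilmanen, *The inverse mean curvature flow and the Riemannian Penrose inequality*, J. Differential Geom. 59 (2001).

[Ma] M. Mars, *Present status of the Penrose inequality*, Classical Quantum Gravity 26 (2009).

[MW] T. Mädler, J. Winicour, *Bondi–Sachs formalism*, Scholarpedia 11 (2016).

[O1] OpenAI, *The spacetime Penrose inequality and enclosing area*, preprint, 2026, github.com/openai/math.

[O2] OpenAI, *The nonmaximal anti-de Sitter Penrose inequality and original-data rigidity*, preprint, 2026, same repository.

[O3] OpenAI, *Area-controlled end replacement and the Bondi Penrose inequality in the CKS class*, preprint, 2026, same repository.

[Pe] R. Penrose, *Naked singularities*, Ann. New York Acad. Sci. 224 (1973).

[PSW] R. Penrose, R. Sorkin, E. Woolgar, *A positive mass theorem based on the focusing and retardation of null geodesics*, arXiv:gr-qc/9301015.

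[Ri] R. Richberg, *Stetige streng pseudokonvexe Funktionen*, Math. Ann. 175 (1968).

[Rif] L. Rifford, *A Morse–Sard theorem for the distance function on Riemannian manifolds*, Manuscripta Math. 113 (2004).

[WW] J. Wan, Y. Wang, *The Gibbons–Penrose inequality in Minkowski spacetime*, arXiv:2611.08609.
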